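\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\conv}{\mathrm{conv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}


\begin{document}

\title[A short proof of the equivalence of (A1) and (M)]{A short proof of the equivalence of (A1) and (M) in anisotropic generalized Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

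\begin{abstract}
H\"ast\"o proved that the conditions (A1) and (M) from the theory of anisotropic
generalized Orlicz spaces are equivalent. We prove his theorem in a few lines
by observing that (A1) provides an explicit convex minorant of the local infimum
at every level. The argument uses neither almost convexity nor Carath\'eodory's
theorem, and it changes the constant in the condition only by an absolute factor.
\end{abstract}

\maketitle

\section{Introduction}

Anisotropic generalized Orlicz (or Musielak--Orlicz) spaces are the natural setting
for energies
\[
\int_\Omega \Phi(x,\nabla u)\,dx
\]
whose growth depends both on the point $x$ and on the direction of the gradient.
In order to average or mollify in these spaces one has to compare, on small balls $B$,
the functions
\begin{equation}\label{eq:pm}
\Phi_B^+(\xi):=\esssup_{x\in B\cap\Omega}\Phi(x,\xi)
\qquad\text{and}\qquad
\Phi_B^-(\xi):=\essinf_{x\in B\cap\Omega}\Phi(x,\xi).
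\end{equation}
Two conditions are used for this (see Definition~\ref{def:conditions}).
The condition (A1) comes from the isotropic theory \cite{HarH19, Has15} and controls
$\Phi_B^+$ by $\Phi_B^-$. The condition (M) comes from work of Chlebicka, Gwiazda,
Zatorska-Goldstein and their collaborators, e.g.\ \cite{ChlGSW21, GwiSZ18}, and controls
$\Phi_B^+$ by the greatest convex minorant $(\Phi_B^-)^\conv$. The former is easier to
check, while the latter can be combined with Jensen's inequality.

An infimum of convex functions of several variables may be far from its greatest convex
minorant. For instance, that of $\min\{\xi_1^2,\xi_2^2\}$ vanishes identically
\cite[Example~4.1]{Has23}. Nevertheless, H\"ast\"o \cite[Theorem~1.2]{Has23} proved the
following result.

\begin{theorem}\label{thm:equiv}
A strong $\Phi$-function $\Phi:\Omega\times\Rm\to[0,\infty]$ satisfies {\rm(A1)} if and
only if it satisfies {\rm(M)}.
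\end{theorem}

The proof in \cite{Has23}, which is the only one I know of for the full statement,
replaces $\Phi_B^+$ above the highest relevant level by a multiple of the Minkowski
functional of the sublevel set. The glued function need not be convex. It is shown to be
almost convex by a case analysis and a planar construction, and is then compared with its
greatest convex minorant by means of Carath\'eodory's theorem and a dyadic iteration.
Borowski, Bousquet, Chlebicka, Lledos and Miasojedow \cite[Theorem~4]{BorBCLM} later
obtained, by other geometric arguments, a counterpart for isotropic and orthotropic
integrands with the constant outside the function.

In this note we keep H\"ast\"o's idea of using the Minkowski functional of a sublevel set
of $\Phi_B^+$, but we let the level depend on the point at which (M) is to be checked.
Then no gluing is needed, the minorant is convex from the start, and all the steps just
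described disappear. What remains is the computation behind the classical estimate
$\|f\|\le\varrho(f)+1$ between a Luxemburg norm and its modular (see
\cite[Section~2.1]{DieHHR11} or \cite[Proposition~3.7]{HarHJ}), carried out in $\Rm$.
It turns the constant $\beta$ of (A1) into $\beta/3$, whereas the factor obtained in
\cite{Has23} depends on the dimension $m$ and on the parameter $K$ of the conditions.
Using the continuity of $\Phi$ we even get $\beta/2$, and with it the following explicit
form of \cite[Corollary~1.3]{Has23}.

\begin{corollary}[Jensen-type inequality]\label{cor:jensen}
Let $\Phi$ be a strong $\Phi$-function satisfying {\rm(A1)}, and let $\beta$ be the
constant corresponding to $K=1$. If $f\in L^1_\mu(\Omega;\Rm)$ and
$\int_\Omega\Phi(x,f)\,d\mu\le1$, then
\[
\Phi_B^+\bigg(\frac\beta2\fint_B f\,d\mu\bigg)\le\fint_B\Phi(x,f)\,d\mu+1
\]
for every ball $B$ with $0<\mu(B)\le1$. Here both integrands are taken to be zero
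outside $\Omega$.
\end{corollary}

Sections~\ref{sect:minkowski} and~\ref{sect:conditions} contain the definitions and
their immediate consequences. The theorem and the corollary are proved in
Section~\ref{sect:main}.

\section{The Minkowski functional and the greatest convex minorant}\label{sect:minkowski}

The \emph{greatest convex minorant} $F^\conv$ of $F:\Rm\to[0,\infty]$ is the pointwise
supremum of all convex functions $h:\Rm\to(-\infty,\infty]$ with $h\le F$.
In particular, $0\le F^\conv\le F$.

The \emph{Minkowski functional} of a convex set $C\subset\Rm$ with $0\in C$ is
\[
\|\xi\|_C:=\inf\{\lambda>0 \,|\, \xi\in\lambda C\},
\]
where $\inf\emptyset=\infty$. The set need not be symmetric, closed or bounded, nor have
interior points. We use two standard properties. First, $\|\cdot\|_C$ is convex: if
$\xi\in\lambda C$, $\xi'\in\lambda'C$ and $\alpha\in(0,1)$, then
$\alpha\xi+(1-\alpha)\xi'\in(\alpha\lambda+(1-\alpha)\lambda')C$ by the convexity of $C$.
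Second, $\|\xi\|_C<\lambda$ implies that $\xi\in\lambda C$, because the sets $\lambda C$
increase with $\lambda$.

\section{Definition of the conditions}\label{sect:conditions}

We work in the setting of \cite{Has23}. Thus $\Omega\subset\Rn$ is open, and $\mu$ is the
underlying measure, to which measurability and ``almost every'' refer.

\begin{definition}
A function $\Phi:\Omega\times\Rm\to[0,\infty]$ is a \emph{strong $\Phi$-function} if
$\Phi(\cdot,\xi)$ is measurable for each $\xi$ and, for almost every $x$, the function
$\Phi(x,\cdot)$ is convex, is continuous as a map into $[0,\infty]$, vanishes at the
origin and tends to $\infty$ at infinity.
\end{definition}

\begin{definition}\label{def:conditions}
A strong $\Phi$-function $\Phi$ satisfies (A1) if to each $K>0$ there corresponds
$\beta>0$ such that
\begin{equation}\tag{A1}
\Phi_B^-(\xi)\le\tfrac K{\mu(B)}
\quad\Longrightarrow\quad
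\Phi_B^+(\beta\xi)\le\Phi_B^-(\xi)+1
\end{equation}
for every ball $B\subset\Rn$ with $\mu(B)\le1$ and every $\xi\in\Rm$. It satisfies (M)
if, with the same quantifiers,
\begin{equation}\tag{M}
(\Phi_B^-)^\conv(\xi)\le\tfrac K{\mu(B)}
\quad\Longrightarrow\quad
\Phi_B^+(\beta\xi)\le(\Phi_B^-)^\conv(\xi)+1.
\end{equation}
\end{definition}

If $\mu(B\cap\Omega)=0$, then $\Phi_B^+\equiv0$ and there is nothing to check, so we
consider only balls with $\mu(B\cap\Omega)>0$. Taking the essential supremum in the
convexity inequality for $\Phi(x,\cdot)$ shows that $\Phi_B^+$ is convex, and clearly
$\Phi_B^+(0)=0$. Convexity and $\Phi(x,0)=0$ also give
$\Phi(x,\xi/\lambda)\le\Phi(x,\xi)/\lambda$ for $\lambda\ge1$. Taking the essential
infimum, we obtain
\begin{equation}\label{eq:inc}
\Phi_B^-\big(\tfrac\xi\lambda\big)\le\tfrac1\lambda\Phi_B^-(\xi)
\qquad\text{for all }\xi\in\Rm\text{ and }\lambda\ge1.
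\end{equation}

\section{Equivalence of the conditions}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The inequality $(\Phi_B^-)^\conv\le\Phi_B^-$ shows that (M) implies (A1).

Conversely, let $K$, $\beta$ and $B$ be as in (A1). For $0<s\le\frac K{\mu(B)}$, the set
\[
C:=\{\eta\in\Rm \,|\, \Phi_B^+(\beta\eta)\le s+1\}
\]
is convex and contains $0$, and $\{\Phi_B^-\le s\}\subset C$ by (A1).
If $\Phi_B^-(\eta)<\infty$ and $\lambda:=1+\frac1s\Phi_B^-(\eta)$, then
$\Phi_B^-(\eta/\lambda)\le s$ by \eqref{eq:inc}. Hence $\eta/\lambda\in C$, so that
$\|\eta\|_C\le\lambda$. In other words,
\begin{equation}\label{eq:minorant}
s\,(\|\eta\|_C-1)\le\Phi_B^-(\eta),
\end{equation}
and this is trivially true also when $\Phi_B^-(\eta)=\infty$. The left-hand side is a
convex function of $\eta$, so it is at most $(\Phi_B^-)^\conv(\eta)$. Therefore
\[
(\Phi_B^-)^\conv(\xi)\le s
\quad\Longrightarrow\quad
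\|\xi\|_C\le2<3
\quad\Longrightarrow\quad
\Phi_B^+\big(\tfrac\beta3\xi\big)\le s+1.
\]
Given $\xi$ with $(\Phi_B^-)^\conv(\xi)\le\frac K{\mu(B)}$, we choose
$s:=(\Phi_B^-)^\conv(\xi)$ if this number is positive, and let $s\to0^+$ otherwise.
This gives (M) with the constant $\beta/3$.
\end{proof}

The proof of the theorem is complete, and it did not use the continuity of
$\Phi(x,\cdot)$. That assumption yields a little more.

\begin{remark}\label{rem:closed}
The condition (M) is often written with the second conjugate $(\Phi_B^-)^{**}$, the
supremum of the affine minorants of $\Phi_B^-$. This is the greatest lower semicontinuous
convex minorant \cite[Theorem~12.1]{Roc70}, which for functions taking the value $\infty$
can be smaller than the greatest convex minorant. The proof covers this version, too.
If $\xi_j\to\xi$, then
\[
\Phi(x,\xi)=\lim_{j\to\infty}\Phi(x,\xi_j)\le\liminf_{j\to\infty}\Phi_B^+(\xi_j)
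\]
for almost every $x\in B\cap\Omega$. Thus $\Phi_B^+$ is lower semicontinuous, $C$ is closed, and
$\{\|\cdot\|_C\le\lambda\}=\lambda C$ for every $\lambda>0$. It follows that the minorant in
\eqref{eq:minorant} is lower semicontinuous, and that $\|\xi\|_C\le2$ implies
$\xi/2\in C$. Hence (A1) gives
\begin{equation}\label{eq:half}
(\Phi_B^-)^{**}(\xi)\le\tfrac K{\mu(B)}
\quad\Longrightarrow\quad
\Phi_B^+\big(\tfrac\beta2\xi\big)\le(\Phi_B^-)^{**}(\xi)+1.
\end{equation}
Since $(\Phi_B^-)^{**}\le(\Phi_B^-)^\conv$, also (M) holds with the constant $\beta/2$.
\end{remark}

The corollary now follows along the lines of \cite{Has23}.

\begin{proof}[Proof of Corollary~\ref{cor:jensen}]
Let $\ell$ be an affine minorant of $\Phi_B^-$. For almost every $x\in B\cap\Omega$ we
have $\ell\le\Phi(x,\cdot)$ on $\mathbb{Q}^m$, and hence on $\Rm$ by continuity.
On $B\setminus\Omega$ we have $\ell(f)=\ell(0)\le0$. With $\xi:=\fint_B f\,d\mu$, it
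follows that $\ell(\xi)=\fint_B\ell(f)\,d\mu\le\fint_B\Phi(x,f)\,d\mu$. The supremum over
$\ell$ gives
\[
(\Phi_B^-)^{**}(\xi)\le\fint_B\Phi(x,f)\,d\mu\le\frac1{\mu(B)},
\]
and we conclude by \eqref{eq:half} with $K=1$.
\end{proof}

\end{document}
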